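# Digons of pseudocircles beyond Grünbaum's bound: all digon graphs, and the effect of disjoint pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple arrangement of $n\ge3$ pairwise crossing pseudocircles has at most $2n-2$ digons. We strengthen this theorem in two directions. First, we determine which graphs its digons can form, and show that the answer is the same for circles and pseudocircles. The extremal digon graphs are exactly the non-bipartite quadrangulations of the projective plane. Second, we allow $t$ pairs of curves to be disjoint. For one disjoint pair the maximum is exactly $3n-6$ or $3n-7$, according to the parity of $n$. In general it is at most $3n+O(\min\{t,\sqrt{nt}\})$, and for $1\ll t\le n$ it is $3n+\Theta(t)$.

## 1. Introduction

An *arrangement* is a finite family of simple closed curves on the sphere such that any two are disjoint or cross in exactly two points, and no three share a point. A *digon* is a face that is a disc bounded by two edges. The *digon graph* has the curves as vertices, two being adjacent if they bound a digon.

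### Previous results

Grünbaum [11] conjectured that $n\ge3$ pairwise crossing pseudocircles form at most $2n-2$ digons. Special cases were proved by Agarwal et al. [3] and by Felsner, Roch and Scheucher [9]. Ackerman, Damásdi, Keszegh, Pinchasi and Raffay proved the conjecture for circles [1] and then in general [2].

Their general proof shows that the bipartite double cover of the digon graph is planar. This condition is not sufficient: the triangular prism satisfies it but is excluded by Theorem 1 below. Touching graphs in the related setting of bi-infinite 1-intersecting curves are studied in [19].

For arbitrary arrangements, Janzer, Janzer, Methuku and Nagy [12, Corollary 1.11] proved that $n$ pseudocircles can be cut into $O(n^{3/2})$ arcs, any two of which meet at most once. Every digon needs a cut on its boundary, so there are $O(n^{3/2})$ digons. The best known lower bound is $\Omega(n^{4/3})$; see [1, 3]. For recent work on cutting circles see [20].

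### New results

A *parity embedding* of a graph is an embedding in the projective plane in which a cycle is one-sided if and only if its length is odd. The graphs with such an embedding are the generalized thrackles [8, 15].

**Theorem 1.** For a simple graph $G$ on $n\ge3$ vertices, the following are equivalent.

1. $G$ is a spanning subgraph of the digon graph of an arrangement of pairwise crossing pseudocircles.
2. $G$ is a spanning subgraph of the digon graph of an arrangement of pairwise crossing circles.
3. $G$ has a parity embedding.

In particular, for circles and pseudocircles alike, the digon graphs with $2n-2$ edges are exactly the simple non-bipartite quadrangulations of the projective plane.

These quadrangulations are 4-chromatic [18]. So a pairwise crossing arrangement with a 3-colourable digon graph has at most $2n-3$ digons.

**Theorem 2.** For $n\ge4$, the maximum number of digons in an arrangement of $n$ pseudocircles with exactly one disjoint pair is $3n-6$ for odd $n$ and $3n-7$ for even $n$. It is attained by circles.

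**Theorem 3.** Let $D(n,t)$ be the maximum number of digons among $n$ pseudocircles with at most $t$ disjoint pairs. There are absolute constants $c,C>0$ such that, for $1\le t\le\binom n2$,
$$3n-C+c\min\{t,\,n^{2/3}t^{1/3}\}\;\le\;D(n,t)\;\le\;3n+C\min\{t,\sqrt{nt}\}.$$
The lower bound holds for circles.

For example, suppose each curve misses at most $d\ge1$ others. Random sampling from [2], together with [12], gives $O(\min\{nd,n^{3/2}\})$ digons. Theorem 3 gives $O(n\sqrt d)$.

A gap remains for $t\gg n$. The next theorem shows that it comes entirely from the open problem for unrestricted arrangements: a bound $O(n^{4/3})$ there would match our lower bound for every $t$.

**Theorem 4.** Fix $A>0$ and $0<\alpha\le1/2$. Let an arrangement have $n$ curves and at most $t$ disjoint pairs. If every subarrangement of $s$ curves has at most $As^{1+\alpha}$ digons, for every $s$, then the arrangement has $O_{A,\alpha}(n+n^{1-\alpha}t^\alpha)$ digons.

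## 2. Preliminaries

After a homeomorphism, we may take all curves and paths in the topological arguments to be piecewise linear. A *side* of a curve is either of the two closed discs it bounds. A closed digon is an intersection $X\cap Y$ of sides of two crossing curves that meets no other curve. It remains a digon when other curves are deleted.

Two digons with a common point have a common vertex, so they belong to the same pair of curves. If a pair of curves bounds two digons, these digons contain one of the two curves entirely, and that curve crosses no third curve. Consider the condition

$(*)$ *every curve crosses at least two others.*

Under $(*)$, digons are therefore pairwise disjoint, and a pair of curves bounds at most one.

A curve is *two-sided* if both its sides form digons. (For closed curves on a surface, "one-sided" and "two-sided" keep their usual meaning.) The following observation is from [1, 2].

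**Lemma 5.** Assume $(*)$. If curves $u$ and $v$ form digons with opposite sides $Z$ and $\bar Z$ of a curve, then $u\cap v=\emptyset$.

*Proof.* The arc $u\cap Z$ lies in the first digon, so it misses $v$. Likewise $v\cap\bar Z$ misses $u$. ∎

We use two local operations on a digon $X\cap Y$.

- *Flattening* replaces its two edges by one arc $\sigma$ across it, joining its vertices. Afterwards $X\cap Y=\sigma$.
- *Pulling apart* goes slightly further and makes $X$ and $Y$ disjoint. The result is again an arrangement.

Neither operation changes the topological type of any other pair of curves. Two curves coincide, are disjoint, cross twice, or (after flattening) form a theta graph. In each case, **$X\setminus Y$ is path-connected or empty for any two sides $X,Y$.**

For paths $P,Q$ in general position, $P\cdot Q$ denotes their number of crossings modulo 2. We write concatenation as addition, so this product is bilinear. Two closed curves on the sphere have product zero. The next lemma is standard; compare [7].

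**Lemma 6.** Let $X,Y$ be both sides, or both complements of sides. If a path $P\subset X$ has its ends outside $Y$, and a path $Q\subset Y$ has its ends outside $X$, then $P\cdot Q=0$.

*Proof.* Close $P$ within $X\setminus Y$ and close $Q$ within $Y\setminus X$. This creates no crossing between them. ∎

## 3. Two parity arguments

Assume $(*)$. Choose a set of *red* sides and a set of *blue* sides, such that the interior of every red side meets the interior of every blue side. A side may have both colours, in which case we take two copies of it. Curves of the same colour need not cross.

Let $H$ be the bipartite graph in which a red side $R$ and a blue side $B$ are adjacent if $R\cap B$ is a digon. Flatten all digons. An edge $RB$ now corresponds to an arc $\sigma_{RB}=R\cap B$, while the interiors of non-adjacent $R,B$ still meet.

On each flattened arc fix an involution $\iota$ that reverses it. Take disjoint copies of the red and blue sides. For each edge $RB$, glue $R$ to $B$ along $\sigma_{RB}$ *using $\iota$*. This gives a surface $\Sigma$ with boundary, which contains $H$ as a deformation retract.

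**Proposition 7.** Every component of $\Sigma$ is a sphere with holes. In particular, $H$ is planar.

*Proof.* It suffices to show that any two cycles $\Gamma,\Gamma'$ of $H$, possibly equal, have intersection number zero modulo 2 on $\Sigma$.

For every red $R$ and blue $B$ choose two points $q_{RB},q'_{RB}$. If $RB$ is an edge, they are interior points of $\sigma_{RB}$ exchanged by $\iota$. Otherwise they lie in $\operatorname{int}R\cap\operatorname{int}B$. All these points are distinct. Since different flattened arcs are disjoint,
$$
\begin{aligned}
&q_{R'B}\notin R&&\text{if $RB$ is an edge and }R'\ne R,\\
&q_{R'B}\notin B'&&\text{if $R'B'$ is an edge and }B\ne B'.
\end{aligned}\tag{1}
$$
The same holds for the points $q'$.

Choose a point $p_B\in\operatorname{int}B$ for each blue side, and a point $p_R$ *outside* $R$ for each red side. On the sphere, draw:

- for every edge $RB$, a path $\gamma_{RB}$ from $p_R$ to $p_B$ avoiding $R$;
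- for every pair $R,B$, a path $\beta_{RB}$ from $p_B$ to $q_{RB}$, lying in $\operatorname{int}B$ except possibly for its last point.

Choose a second such system $p',\gamma',\beta'$ using the points $q'$, in general position with respect to the first.

For vertices $R,B$ of $\Gamma$ and $R',B'$ of $\Gamma'$, define the paths
$$P_{RR'}=\sum_{B:\,RB\in\Gamma}(\gamma_{RB}+\beta_{R'B}),\qquad P'_{R'R}=\sum_{B':\,R'B'\in\Gamma'}(\gamma'_{R'B'}+\beta'_{RB'}),$$
$$Q_{BB'}=\sum_{R':\,R'B'\in\Gamma'}\beta_{R'B},\qquad Q'_{B'B}=\sum_{R:\,RB\in\Gamma}\beta'_{RB'}.$$
Each sum has two terms. We claim that
$$\sum_{R,R'}P_{RR'}\cdot P'_{R'R}=\sum_{B,B'}Q_{BB'}\cdot Q'_{B'B}.\tag{2}$$
The left side equals
$$\sum_{RB\in\Gamma}\ \sum_{R'B'\in\Gamma'}(\gamma_{RB}+\beta_{R'B})\cdot(\gamma'_{R'B'}+\beta'_{RB'}).$$
The terms $\gamma\cdot\gamma'$ add up to a product of two closed curves, which is zero. The term $\gamma_{RB}\cdot\beta'_{RB'}$ does not depend on $R'$, so it occurs twice. The term $\beta_{R'B}\cdot\gamma'_{R'B'}$ does not depend on $R$, so it also occurs twice. The remaining terms form the right side of (2).

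If $R\ne R'$, then by (1) the path $P_{RR'}$ avoids $R$ and has its ends in $R'$, and symmetrically for $P'_{R'R}$. Lemma 6, applied to the complements of $R$ and $R'$, shows that their product is zero. If $B\ne B'$, then $Q_{BB'}$ lies in $B$ and has its ends outside $B'$, and symmetrically for $Q'_{B'B}$. Their product is zero too.

Thus only common vertices of $\Gamma$ and $\Gamma'$ contribute to (2). At such a vertex the two paths are chords of one disc. Their product is 1 exactly when their ends alternate on its boundary.

Now draw $\Gamma$ on $\Sigma$ by joining, for its own edges, the points $q$ in the red discs and the points $q'$ in the blue discs. These chords fit together because we glued by $\iota$. Draw $\Gamma'$ with the roles of $q$ and $q'$ exchanged.

In a common red disc, the two chords have the same ends as $P_{RR}$ and $P'_{RR}$. In a common blue disc, they have the same ends as $Q'_{BB}$ and $Q_{BB}$. By (2), the two curves cross an even number of times. ∎

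**Proposition 8.** Let $X_1,\dots,X_k,Y_1,\dots,Y_l$, with $k,l\ge3$, be sides of distinct curves in an arrangement. With cyclic indices, suppose that $X_i\cap X_{i+1}=\emptyset$, $Y_j\cap Y_{j+1}=\emptyset$ and $X_i\cap Y_j\ne\emptyset$ for all $i,j$. Then $kl$ is even.

For round discs this is due to Bonnet et al. [5]. Bonnet, Grelier and Miltzow [6] raised the possibility of a result of this kind for convex pseudodiscs.

*Proof.* For a drawing of $K_{k,l}$ with edges $e_{ij}$, put
$$N=\sum_{i,j}\left(e_{ij}\cdot e_{i+1,j+1}+e_{i,j+1}\cdot e_{i+1,j}\right).$$
The edge $e_{ij}$ is paired with the four edges $e_{i\pm1,j\pm1}$, which form a closed curve. So redrawing $e_{ij}$ does not change $N$, and $N$ is independent of the drawing. In a straight-line drawing with the two vertex classes on parallel lines, every summand is 1. Hence $N\equiv kl\pmod 2$.

Now put one vertex in each $X_i$ and each $Y_j$. Draw $e_{ij}=a_{ij}+b_{ij}$ through a point of $X_i\cap Y_j$, with $a_{ij}\subset X_i$ and $b_{ij}\subset Y_j$. Consecutive sides are disjoint, so only products $a\cdot b$ contribute. Regrouping them gives
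$$N=\sum_{i,j}(a_{i,j-1}+a_{i,j+1})\cdot(b_{i-1,j}+b_{i+1,j}).$$
The first factor is a path in $X_i$ with ends outside $Y_j$. The second is a path in $Y_j$ with ends outside $X_i$. Lemma 6 gives $N=0$. ∎

## 4. Proof of Theorem 1

The implication $2\Rightarrow1$ is trivial.

### From pseudocircles to a parity embedding

Let $G$ be the full digon graph. By Lemma 5, each curve $x$ has a side $D_x$ containing all the digons it bounds. Colour every $D_x$ both red and blue, and form $\Sigma$ as in Section 3. It is a double cover of the surface $\Sigma_0$ obtained from one copy of each $D_x$ by gluing along the flattened arcs using $\iota$.

Orient the discs $D_x$ as the sphere is oriented. Gluing by the identity would respect these orientations, so each gluing by $\iota$ reverses them. Thus a closed walk of $G$ reverses orientation on $\Sigma_0$ exactly when its length is odd.

In particular, each boundary circle of $\Sigma_0$ follows an even closed walk and lifts to two circles in $\Sigma$. The covering therefore extends after all boundary circles are capped with discs. By Proposition 7, each capped component of $\Sigma_0$ is covered by a sphere. It is a sphere if the corresponding component of $G$ is bipartite. Otherwise it is a projective plane, and the embedding is a parity embedding.

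After all digons are pulled apart, $D_x$ and $D_y$ are disjoint exactly when $xy\in E(G)$. By Proposition 8, at most one component of $G$ contains an odd cycle. The other components are planar and bipartite, and can be placed in a small disc. This proves $1\Rightarrow3$.

### From a parity embedding to touching circles

The use of circle packings here is in the spirit of Scheinerman's work on circle orders [17].

Extend the embedded graph $G$ to a simple triangulation of the projective plane in which $G$ is induced. To do so, first make all faces discs by adding subdivided edges. Then triangulate each face using a ring of new vertices, one for each corner and each side, and a new central vertex.

Lift this triangulation to the sphere. By the Koebe–Andreev–Thurston theorem, the lift is the tangency graph of a packing of spherical caps, unique up to Möbius transformations and reflections. Uniqueness shows that the covering involution is induced by such a transformation.

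This transformation is an involution. It has no fixed point, since it moves every cap to a disjoint cap and every interstice to another interstice. It is therefore conjugate to the antipodal map, and we may assume that the packing is centrally symmetric.

Since the embedding is a parity embedding, the lift $\widetilde G$ of $G$ is its bipartite double cover. It has vertices $x^+,x^-$, and edges $x^+y^-,x^-y^+$ for $xy\in E(G)$. Let the cap of $x^\pm$ have centre $\pm p_x$ and radius $\rho_x<\pi/2$. For $x\ne y$,
$$\rho_x+\rho_y<\operatorname{dist}(p_x,p_y)\le\pi-\rho_x-\rho_y,$$
with equality on the right exactly when $xy\in E(G)$.

Let $D_x$ be the cap with centre $p_x$ and radius $r_x=\pi/2-\rho_x$. Then
$$|r_x-r_y|<\operatorname{dist}(p_x,p_y)\le r_x+r_y<\pi .$$
So adjacent caps touch externally, and the boundaries of non-adjacent caps cross. The directions from $p_x$ to $p_y$ and to $-p_y$ are opposite. Hence the following holds.

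**(R)** The touching points on $\partial D_x$ are distinct. Their counterclockwise order is the rotation of the plane graph $\widetilde G$ at $x^+$, and its reverse is the rotation at $x^-$.

### Clearing the touching points

It remains to ensure that no touching point lies on a third circle. Once this holds, a slight enlargement of all caps turns every touching into a digon. A generic perturbation then removes all triple points, which proves $3\Rightarrow2$.

We use Cauchy's sign lemma [4]. It says that in a connected simple plane graph with $V\ge3$ vertices and signed edges, the total number of cyclic sign changes around the vertices is at most $4V-8$.

Give $\mathbb R^4$ the form $\langle(a,a_0),(b,b_0)\rangle=a\cdot b-a_0b_0$. Represent a point $p$ of the sphere by the positive multiples of $(p,1)$. Represent $D_x$ by the unit vector $v_x=(p_x,\cos r_x)/\sin r_x$. The circle $x=\partial D_x$ consists of the points orthogonal to $v_x$.

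Crossing circles satisfy $|\langle v_x,v_y\rangle|<1$. For an edge $xy$ we have $\langle v_x,v_y\rangle=-1$, and $\tau_{xy}=v_x+v_y$ represents the touching point.

Suppose a third circle $z$ passes through $\tau=\tau_{xy}$. By (R), $z$ crosses both $x$ and $y$.

**Claim.** The functions $\langle v_u,v_u\rangle$ for $u\in V(G)$, $\langle v_u,v_w\rangle$ for $uw\in E(G)$, and $g=\langle v_z,v_x+v_y\rangle$ have linearly independent differentials at the current configuration.

Given the claim, an arbitrarily small perturbation makes $g\ne0$ and keeps all the touchings. It preserves (R) and all crossings, and puts no further circle through a touching point. Repeating this finishes the proof.

*Proof of the claim.* Consider a nontrivial linear relation, with coefficients $\omega_{uw}$ on the edge functions and $\lambda$ on $g$. These coefficients cannot all vanish. Take the part of the relation belonging to $v_u$ and project it onto $v_u^\perp$. This gives
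$$
\sum_w\omega_{uw}\tau_{uw}=
\begin{cases}
0,&u\notin\{x,y,z\},\\
-\lambda\tau,&u=z,\\
-\lambda\,(v_z-\langle v_z,v_u\rangle v_u),&u\in\{x,y\}.
\end{cases}\tag{3}
$$
Give both lifts of $uw$ the sign of $\omega_{uw}$. Edges with coefficient zero are discarded when counting sign changes.

A nontrivial linear relation among distinct points of a circle has at least four cyclic sign changes. Otherwise some linear functional would have the sign of the coefficient at every point involved, which is impossible.

If $\lambda=0$, every non-isolated vertex thus has at least four sign changes. This contradicts Cauchy's lemma.

Suppose $\lambda\ne0$. Before discarding zero edges, contract $x^+y^-$ and $x^-y^+$. The graph stays simple, because $\widetilde G$ is bipartite and no edge joins these two pairs. We show that each contracted vertex has at least four sign changes.

For a point $\xi\ne\tau$, put $c(\xi)=-\langle\xi,\tau\rangle>0$ and $h(\xi)=\langle\xi,v_z\rangle/c(\xi)$. For $u\in\{x,y\}$, pair (3) with $\tau$ and with $v_z$. Summing over the edges $uw\ne xy$, we get
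$$\sum\omega_{uw}c(\tau_{uw})=0,\qquad \sum\omega_{uw}c(\tau_{uw})h(\tau_{uw})=-\lambda\left(1-\langle v_z,v_u\rangle^2\right).\tag{4}$$
Changing all signs if necessary, assume $\lambda<0$. Then the second sum is positive. So on each of $x$ and $y$, some negative coefficient occurs at a smaller value of $h$ than some positive coefficient.

Project stereographically from $\tau$. The circles $x,y$ become parallel lines, and $h$ becomes a nonconstant affine function vanishing on the transversal line $z$. The counterclockwise direction of $\partial D_x$ agrees with the clockwise direction of $\partial D_y$.

By (R), the rotation at the contracted vertex $x^+y^-$ therefore lists the touching points on $x$ and then those on $y$, both in increasing or both in decreasing order of $h$. It contains an alternating subsequence of length four. The other contracted vertex has the reversed sign pattern.

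Now consider (3) at $z$, combining terms if $\tau$ is also a touching point of $z$. There are two cases.

- If the resulting relation is nontrivial, it has at least four sign changes. Deleting or altering one coefficient destroys at most two, so $z^+$ and $z^-$ each have at least two.
- Otherwise $z$ has just one nonzero edge $zw$, and $w\notin\{x,y\}$. Delete both lifts of this edge. Then $z^\pm$ become isolated, and $w^\pm$ each keep at least two sign changes.

In either case, every non-isolated vertex has at least four sign changes, except for at most two vertices that have at least two. If the component of a contracted vertex has $V$ vertices, it has at least $4V-4$ sign changes. This contradicts Cauchy's lemma. ∎

### The extremal graphs

A parity embedding with $m$ edges lifts to a simple bipartite plane graph with $2n$ vertices and $2m$ edges. Hence $m\le2n-2$. Equality holds exactly when the lift is a connected quadrangulation, and then $G$ is a non-bipartite quadrangulation of the projective plane.

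Conversely, such a quadrangulation has $2n-2$ edges. Its faces are even, so length modulo 2 defines a nonzero homomorphism on $H_1(\mathbb{RP}^2;\mathbb Z_2)=\mathbb Z_2$. It is therefore a parity embedding. It is a spanning subgraph of a digon graph of circles, and equals that graph by the edge count. This completes the proof of Theorem 1. ∎

## 5. One disjoint pair: proof of Theorem 2

### Construction

We use an overlapping Steiner chain. Put $k=n-2$ and take $0<2\varepsilon\le\pi/k$. Let $X,Y$ be the caps of radius $\varepsilon$ at the two poles. For $1\le i\le k$, let $Z_i$ be the cap of radius $\pi/2-\varepsilon$ centred on the equator at longitude $i(\pi-2\varepsilon)$. Each $Z_i$ touches $X$ and $Y$.

For $1\le j<k$, the distance between the centres of $Z_i$ and $Z_{i+j}$ is $2\varepsilon j$ for even $j$ and $\pi-2\varepsilon j$ for odd $j$. These distances lie in $(0,\pi-2\varepsilon]$. So the circles $\partial Z_i$ pairwise intersect, and consecutive caps touch. If $k\ge3$ is odd and $2\varepsilon=\pi/k$, then $Z_k$ also touches $Z_1$.

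Because the centres are distinct, no touching point lies on a third circle. Enlarge the caps slightly and perturb them. We obtain $3k-1=3n-7$ digons, and $3k=3n-6$ digons in the closed odd case.

### Upper bound

Let $x,y$ be the disjoint pair. Condition $(*)$ holds, so for $n=4$ there are at most five digons. Let $n\ge5$. If a curve other than $x,y$ bounds at most two digons, delete it and use induction.

Otherwise no curve is two-sided. Indeed, by Lemma 5 a two-sided curve must have exactly two digon partners, namely $x$ and $y$. So choose for each curve a side containing all the digons it bounds. Call these sides $X,Y,Z_1,\dots,Z_k$.

Let $G_0$ be the digon graph restricted to the $Z_i$, with $e_0$ edges. Let $e_1\le2k$ count the digons involving $X$ or $Y$. Apply Proposition 7 with the $Z_i$ red, and with the $Z_i$, $X$ and $Y$ blue. Euler's formula gives $2e_0+e_1\le4k$. Hence $e_0+e_1\le3k=3n-6$.

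Suppose equality holds, so $e_1=2k$ and $e_0=k$. We show that $k$ is odd.

In a plane drawing of $H$, the vertices $X,Y$ and the red vertices form a $K_{2,k}$. Each of its $k$ faces meets two cyclically consecutive red vertices. So every blue $Z_i$ has degree at most two, and $e_0=k$ forces $G_0$ to be 2-regular. If the $j$-th face contains $w_j$ of the blue $Z_i$, then $w_j+w_{j+1}=2$ for all $j$.

Suppose some $w_j=2$. Then $G_0$ contains a 4-cycle, which forms a wheel with $x$. The bipartite double cover of this wheel has a $K_{3,3}$ minor: the rim lifts to two 4-cycles, and we contract one of them into $x^+$. This contradicts Theorem 1 for the arrangement without $y$.

So all $w_j=1$, and the bipartite double cover of $G_0$ is a single cycle. Thus $G_0$ is connected and non-bipartite, which means that it is an odd cycle of length $k$. ∎

## 6. Many disjoint pairs: proof of Theorem 4

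Two subgraphs are *remote* if they have no common vertex and no edge joins them. Call a graph *good* if it has a drawing in which any two remote edges cross an even number of times. Induced subgraphs of good graphs are good.

**Lemma 9.** Choose one side of each curve of an arrangement and colour it red or blue. The bipartite graph $K$ joining disjoint sides of different colours is good.

*Proof.* Replace each red side by its complement. Write $a,a'$ for these complements and $b,b'$ for blue sides. Edges are now inclusions $b\subset a$.

Place each vertex $u$ at a point $p_u\in u$. Draw each edge $e=ab$ as a path $\gamma_e$ in $a$. Whenever $u\not\subset v$, choose a path $\rho_{uv}$ in $u$ from $p_u$ to a point of $u\setminus v$. Make all choices generically.

Let $e=ab$ and $f=a'b'$ be remote. Then $b\not\subset a'$ and $b'\not\subset a$. It follows that $a,a'$ are incomparable, and so are $b,b'$. Lemma 6, applied to these two pairs, gives
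$$(\rho_{aa'}+\gamma_e+\rho_{ba'})\cdot(\rho_{a'a}+\gamma_f+\rho_{b'a})=0,$$
$$(\rho_{bb'}+\rho_{ba'})\cdot(\rho_{b'b}+\rho_{b'a})=0.$$
Fix a linear order on the vertices, and write $[\,\cdot\,]$ for an indicator. Define
$$\psi(a,f)=\rho_{aa'}\cdot(\gamma_f+\rho_{b'a})+[a<a']\,\rho_{aa'}\cdot\rho_{a'a},$$
$$\psi(b,f)=\rho_{ba'}\cdot(\gamma_f+\rho_{b'b})+[b<b']\,\rho_{bb'}\cdot\rho_{b'b}.$$
Each value depends only on the indicated vertex and on $f$. Put $\psi(u,f)=0$ if no edge at $u$ is remote from $f$.

Add the two equations from Lemma 6. The term $\rho_{ba'}\cdot\rho_{b'a}$ cancels, and we obtain
$$\gamma_e\cdot\gamma_f=\psi(a,f)+\psi(b,f)+\psi(a',e)+\psi(b',e).$$
Whenever $\psi(u,f)=1$, pull the edge $f$ over the vertex $u$. This changes its crossing parity with exactly the edges at $u$. Afterwards all remote pairs cross evenly. ∎

We need a separator bound whose relative size depends only on the edge density. The proof combines the routing argument used for separators in [13, 16] with the ball growing of Leighton and Rao [14]. Write $N[v]$ for the closed neighbourhood of $v$.

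**Lemma 10.** Let $K$ be a good graph on $s$ vertices with $\sum_v|N[v]|\le ks$. One can delete $O(s(k/s)^{1/6})$ vertices so that every remaining component has at most $2s/3$ vertices.

*Proof.* Put $\varepsilon=(k/s)^{1/6}$. We may assume that $\varepsilon$ is below a small absolute constant, since otherwise we can delete everything. As $k\ge1$, the number $s$ is then large. Put
$$r=\lceil\varepsilon^{-3/2}\rceil,\qquad\theta=\lceil s\varepsilon^{-5/2}\rceil .$$

*Routing.* Go through the unordered pairs of vertices. Join each pair, if possible, by a path of at most $2r$ edges whose vertices all lie on fewer than $\theta$ previously chosen paths. Let $F$ be the set of vertices that finally lie on $\theta$ paths. Then
$$|F|\le\frac{s^2(2r+1)}{2\theta}\le2\varepsilon s .$$
At most $ks\theta^2\le4\varepsilon s^4$ ordered pairs of chosen paths are not remote.

We claim that every ball $U$ of radius $r$ in $K-F$ has at most $2s/3$ vertices. Suppose not. Every pair in $U$ received a path, because a short path avoiding $F$ was available throughout.

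Choose five distinct vertices of $U$ at random. With probability $1-O(\varepsilon)>0$, the paths of any two disjoint pairs among them are remote. Following these paths in a good drawing, and perturbing slightly, gives a drawing of $K_5$ in which independent edges cross evenly. The Hanani–Tutte theorem says that only planar graphs have such drawings. This proves the claim.

*Ball growing.* Delete $F$. While the current graph has a vertex $v$ with $|N[v]|>k/2$, consider the balls $U_1,U_2,\dots$ of radii $1,2,\dots$ around $v$ in that graph. Since $(1+\varepsilon)^r>2\varepsilon^{-6}=2s/k$, some $i\le r$ satisfies $|U_{i+1}|\le(1+\varepsilon)|U_i|$. Delete $U_{i+1}\setminus U_i$ and set $U_i$ aside.

Each piece set aside has at most $2s/3$ vertices, and has no edge to the other undeleted vertices. The pieces are disjoint, so this step deletes at most $\varepsilon s$ vertices.

We have deleted at most $3\varepsilon s$ vertices, and the remaining graph satisfies $|N[v]|\le k/2$ everywhere. Repeat both steps on it with $k/2$ in place of $k$, keeping the original value of $s$. The process ends when $k<1$, because then no vertex remains. The deletion costs form a geometric series with sum $O(\varepsilon s)$. ∎

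**Lemma 11.** Let $K$ be a good bipartite graph on $N$ vertices, in which all vertices of one colour have degree at most $k$, where $k\ge1$. There are vertex sets, each of size $O(k)$ and of total size $O(N)$, such that every edge lies within one of them.

*Proof.* Every induced subgraph on $s$ vertices satisfies $\sum|N[v]|\le3ks$. Start with the whole vertex set, and let $C_1$ be a large constant.

If a current set has size $s>C_1k$, apply Lemma 10 to it. Divide the components into two groups of at most $2s/3$ vertices each, and add the deleted vertices to both groups. Every edge of the old set lies within one of the two new sets. Each new set has size at most $3s/4$, and their total size is at most $s(1+O((k/s)^{1/6}))$.

Along every branch of this recursion the sizes decrease geometrically. So the product of the factors $1+O((k/s)^{1/6})$ is bounded by an absolute constant. ∎

*Proof of Theorem 4.* Let $m$ be the number of digons. Choose a random side and a random colour for every curve. A given digon is the intersection of a chosen red side and a chosen blue side with probability $1/8$. Fix a choice for which at least $m/8$ digons have this form.

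These digons belong to different pairs of curves, so they are pairwise disjoint. Pull them apart, and let $K$ be the graph of Lemma 9. Each of these digons gives an edge of $K$, and $K$ has at most $m+t$ edges.

Put $k_0=\max\{1,(m+t)/n\}$ and $k_i=2^ik_0$. For each edge select an endpoint of smaller degree. Classify the edge by the colour of that endpoint, and by the least $i\ge0$ for which its degree is at most $k_i$.

The edges of a class with index $i$ span at most $4n/2^i$ vertices. This is clear for $i=0$. For $i\ge1$, all their endpoints have degree greater than $k_{i-1}$.

Apply Lemma 11 with $k=k_i$ to the subgraph induced by these vertices. The curves of a resulting set $W$ form at most $A|W|^{1+\alpha}=O(|W|k_i^\alpha)$ digons of the original arrangement. Summing over all sets and classes,
$$\frac m8\le\sum_{i\ge0}O\!\left(2^{-i}n\,k_i^\alpha\right)=O\!\left(n+n^{1-\alpha}(m+t)^\alpha\right).$$
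If $m\le t$, this is the required bound. If $m>t$, it implies $m=O(n)$. ∎

By [12] we may take $\alpha=1/2$ for every arrangement. Therefore
$$D(n,t)=O(n+\sqrt{nt}).\tag{5}$$

## 7. Proof of Theorem 3

### Upper bound

For $t\ge n$ the bound is (5). It remains to prove $D(n,t)\le3n+O(t)$. The following lemma controls the two-sided curves.

**Lemma 12.** Assume $(*)$, and let $U,U',V$ be sides with $U\ne U'$. There are no three pairwise crossing curves $z_1,z_2,z_3$, with sides $Z_i$ and opposite sides $\bar Z_i$, such that all the sets $Z_i\cap U$, $Z_i\cap U'$ and $\bar Z_i\cap V$ are digons.

*Proof.* Suppose such curves exist. Removing the three digons from $U$ leaves a connected set. It lies in a face of the arrangement $\{z_1,z_2,z_3\}$ that is outside every $Z_i$ and is bounded by all three curves. The same holds for $U'$. Similarly, $V$ gives a face that is inside every $Z_i$ and is bounded by all three curves. So there are two non-digon faces with opposite sign vectors.

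There are only two arrangements of three pairwise crossing pseudocircles [10]. With suitable signs, one has two triangles with sign vector $(-,-,-)$, three quadrilaterals with one plus, and three digons with two pluses. This type is therefore excluded.

The other has eight triangles, one for each sign vector. So $U$ and $U'$ give the same triangle $\Delta$.

Each edge of $\Delta$ contains an arc $z_i\cap U$ and an arc $z_i\cap U'$, and these six arcs are disjoint. Their cyclic sequence changes between $U$ and $U'$ at least three times, hence at least four times. So two points of $U\setminus U'$ alternate on $\partial\Delta$ with two points of $U'\setminus U$.

Join the first two points within $U\cap\Delta$ and the other two within $U'\cap\Delta$. These paths cross an odd number of times, contrary to Lemma 6. ∎

By induction we may delete any curve that bounds at most three digons. So assume that $n\ge3$ and that every curve bounds at least four. A curve crossing just one other curve can bound four digons only when $n=2$, so $(*)$ holds.

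Let $\mathcal S$ be the set of curves that belong to a disjoint pair, and put $s=|\mathcal S|\le2t$. Split the other curves into the set $\mathcal T$ of two-sided ones and the remainder $\mathcal O$. We count three kinds of digons.

**Digons within $\mathcal S$.** By (5) there are $O(t)$.

**Digons involving $\mathcal T$.** By Lemma 5, the other curve of such a digon lies in $\mathcal S$. Colour both sides of each curve of $\mathcal T$ red, and both sides of each curve of $\mathcal S$ blue. By Proposition 7, these digons form a planar bipartite graph, which has at most $4|\mathcal T|+4s$ edges. So it suffices to show that $|\mathcal T|=O(t)$.

If $a$ red vertices have degree at least three, then $3a\le2(a+2s)$, so $a\le4s$. For every curve $z\in\mathcal T$ with no such side, both sides have degree exactly two.

The neighbourhoods of the red vertices of degree two form the edges of a simple planar graph on the blue vertices. Orient this graph with out-degrees at most five.

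For each such $z$, choose a side $Z$. Record its oriented pair of neighbours $U\to U'$, and one neighbour $V$ of $\bar Z$. The curves of $U$ and $V$ are disjoint by Lemma 5. So there are at most $8t$ choices of $(U,V)$, and at most $40t$ triples. By Lemma 12, each triple is recorded at most twice. Thus $|\mathcal T|\le4s+80t$.

**Digons involving $\mathcal O$.** Let $e_0$ of them have both curves in $\mathcal O$, and let $e_1$ have one curve in $\mathcal S$. Colour the digon side of each curve of $\mathcal O$ both red and blue. Colour both sides of each curve of $\mathcal S$ blue.

The graph of Proposition 7 has $2e_0+e_1$ edges. Apply Euler's formula to it, and to its subgraph formed by the $e_1$ edges. This gives
$$2e_0+e_1\le2(2|\mathcal O|+2s),\qquad e_1\le2(|\mathcal O|+2s).$$
Adding, we get $e_0+e_1\le3|\mathcal O|+4s$.

The three counts sum to at most $3n+O(t)$.

### Lower bound

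We first build blocks, using the usual conversion of incidences into tangencies.

Take $j$ points and $j$ lines with at least $c_0j^{4/3}$ incidences, as in Erdős's grid construction. A generic inversion turns the lines into circles. Regard the points as circles of radius zero, and add $L$ to every radius. An incidence at a point $p$ becomes an internal tangency at $p+Lu$, where $u$ is the outward unit normal of the circle at $p$.

A circle with centre $o$ and original radius $r$ passes through this tangency point exactly when
$$|p-o|^2+2L\,u\cdot(p-o)=r^2+2Lr .$$
This holds for more than one $L$ only if $p-o=ru$. Distinct lines through $p$ cross there, so $p-o=ru$ holds only for the two circles of the incidence. Thus, for all large $L$, none of these tangency points lies on a third circle.

After rescaling, this block of $2j$ circles is as close as we like to a single circle. A Möbius map puts it as close as we like to any prescribed circle on the sphere.

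Take $b$ blocks, where $2jb\le n-3$. Use the remaining $n-2jb$ circles for the touching configuration of Section 5, with $\varepsilon$ very small. The centres of its caps $Z_i$ lie near two antipodal points of the equator. So infinitely many great circles through the poles cross all circles of this configuration.

Place the blocks close to $b$ different such great circles. Rotate each block slightly and generically, so that no tangency point of one part lies on a circle of another part. Circles from different parts all cross.

Now open the tangencies into digons and perturb. In a block, this is done by slightly enlarging the circles that came from points. There are at most $1+2j^2b$ disjoint pairs. For $j$ at least a suitable constant $j_0$, the number of digons is at least
$$3(n-2jb)-7+c_0bj^{4/3}\;\ge\;3n-7+\tfrac12c_0bj^{4/3}.$$

Bounded $n$ is covered by the constant $C$, so let $n$ be large. Choose
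$$j=\max\{j_0,\lfloor t/(2n)\rfloor\},\qquad b=\left\lfloor\min\left\{\frac{n-3}{2j},\frac{t-1}{2j^2}\right\}\right\rfloor .$$
If $t<2j_0n$, then $bj^{4/3}=\Omega(t)-O(1)$. Otherwise $b=\Omega(n/j)$, so $bj^{4/3}=\Omega(n^{2/3}t^{1/3})$. This completes the proof of Theorem 3. ∎
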